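\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qwd}{(Q(D),W(D))}

\begin{document}

\title[QPs associated to real morsifications]{Quivers with potentials associated to real morsifications: Removing the malleability assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mutation class of the quiver of any real morsification of a plane curve singularity determines the integral Seifert form of the singularity. Hence it determines the complex topological type, provided the singularity is irreducible or has only smooth branches. This settles one implication of a conjecture of Fomin--Pylyavskyy--Shustin--Thurston for these singularities. For irreducible ones, it was known under the assumption that the morsifications are malleable. In the opposite direction, we show that the cluster category of a real morsification depends only on the topological type.

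The main tool is a \emph{Rigidity Theorem}, which says that the natural potential on the quiver of a real morsification is always rigid. We verify it for one convenient morsification of each topological type and carry it over to the others by derived equivalences.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A real morsification of a plane curve singularity draws an immersed curve $D$ in a disk, called its divide, and from $D$ one reads a quiver $Q(D)$. Fomin, Pylyavskyy, Shustin and Thurston conjectured in \cite{FPST} that two real morsifications have mutation equivalent quivers if and only if their singularities have the same complex topological type.

Casals \cite{Casals} recently proved the ``only if'' implication for irreducible singularities, assuming that the divides are \emph{malleable}, that is, that triangle moves bring them to a special form called \emph{scannable}. All divides of real morsifications are conjectured in \cite{FPST} to be malleable, but to our knowledge this is open. Here we prove the implication without that assumption.

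Our method resembles Labardini-Fragoso's proof of the Popping Theorem \cite[Section 6]{LF}. There, a property of potentials that is hard to check on an arbitrary triangulation is checked on a single well-chosen one, and is then carried to all others by the compatibility of flips with mutations. Unwanted terms are removed by a convergent sequence of unitriangular automorphisms, an argument that we use in Section \ref{sec:tails}. For morsifications, the existence of the connecting mutations is the other half of the conjecture, so we cannot use them. We use instead the Hurwitz moves between systems of vanishing cycles. These need not mutate the quiver, but they do preserve the rigidity of the potential, and rigidity is all we need.

The paper is organized as follows. Section \ref{sec:background} collects the results we quote. In Section \ref{sec:def} we define a potential $W(D)$ on $Q(D)$. Section \ref{sec:problem} explains why the Seifert form cannot be followed along mutations of the quiver alone. In Section \ref{sec:gradings} we show that it can be followed along mutations of a graded rigid potential, and that such a potential allows essentially one grading of $Q(D)$.

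Section \ref{sec:rigid} contains the Rigidity Theorem \ref{thm:rigid}: for every real morsification, $\qwd$ is rigid and Jacobi-finite, and its cluster category depends only on the topological type. In Section \ref{sec:seifert} we deduce our main result, Theorem \ref{thm:seifert}, which says that the mutation class of $Q(D)$ determines the integral Seifert form. The consequence for the conjecture is Corollary \ref{coro:main}. In Section \ref{sec:tails} we show that a general potential on $Q(D)$ is right-equivalent to $W(D)$.

Let us compare this with earlier work. Casals obtains the integral monodromy module from the mutation class of a malleable divide. He uses the potentials of plabic fences, which are non-degenerate by \cite{CG}, and a graded Euler pairing. The idea of recovering the monodromy in this way is his, and graded mutation is due to Amiot--Oppermann \cite{AO}. What is new here is rigidity for all morsifications, the dimension count that determines the grading (Lemma \ref{lemma:unique-grading}), and the recovery of the Seifert form. The latter also gives the topological type of a union of smooth branches.

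We do not settle the whole conjecture. For general reducible singularities the Seifert form does not determine the topological type \cite{DM}. In the ``if'' direction we obtain an equivalence of cluster categories, not a sequence of mutations.

We work over $\C$ and compose paths from left to right. For quivers with potentials (QPs) we follow \cite{DWZ}.

\section{Algebraic and geometric background}\label{sec:background}

\subsection{Graded quivers with potentials}\label{subsec:QP}

A QP $(Q,S)$ is \emph{rigid} if every cycle is cyclically equivalent to an element of the Jacobian ideal. It is \emph{Jacobi-finite} if its Jacobian algebra is finite-dimensional. Both properties are preserved by mutation, and a reduced rigid QP is non-degenerate \cite[Corollaries 6.6, 6.11 and 8.2]{DWZ}. If $S$ is non-degenerate and $Q$ has no multiple arrows, then every $3$-cycle of $Q$ appears in $S$ \cite[Section 2]{GLS}.

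A \emph{grading} of $Q$ is a function $d:Q_1\to\Z$. Two gradings are \emph{equivalent} if their difference has the form $(a:i\to j)\mapsto h(j)-h(i)$ for some $h:Q_0\to\Z$. We call $(Q,S,d)$ a \emph{graded QP} if all cycles in $S$ have degree $1$. Its premutation at $k$ is graded by
\begin{equation}\label{eq:graded-mutation}
d([ab])=d(a)+d(b),\qquad d(a^*)=1-d(a),\qquad d(b^*)=-d(b),
\end{equation}
for $a$ ending at $k$ and $b$ starting at $k$. The reduction can be done homogeneously \cite[Section 6]{AO}. Thus it deletes $2$-cycles of degree $1$, and its result is again a graded QP.

\subsection{Divides and Seifert forms}\label{subsec:divides}

Let $f$ be a real germ with an isolated critical point at the origin of $\C^2$, with $f(0)=0$ and Milnor number $\mu$. A \emph{real morsification} is a sufficiently small real deformation $\tilde f$ whose $\mu$ critical points are real and non-degenerate, and whose saddles lie on the zero level. Its \emph{divide} $D$ is the real zero set of $\tilde f$ in a Milnor disk. The \emph{nodes} of $D$ are the saddles. They cut $D$ into \emph{edges}, and they will be marked $\bullet$. A region of the complement is \emph{bounded} if it does not reach the boundary of the disk. Each bounded region is a disk containing one critical point, and is marked $\oplus$ or $\ominus$ according to the sign of $\tilde f$. Throughout, ``divide'' means the divide of a real morsification.

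The quiver $Q(D)$ has the nodes and the bounded regions as vertices. It has one arrow for each corner of a bounded region at a node, and one for each edge separating two bounded regions. The arrows follow the pattern
\[
\ominus\longrightarrow\bullet\longrightarrow\oplus\longrightarrow\ominus.
\]
This quiver is connected and may have multiple arrows. Reversing all arrows amounts to replacing $\tilde f$ by $-\tilde f$. The \emph{standard grading} $d_D$ is $1$ on the arrows $\oplus\to\ominus$ and $0$ on the others. Let $A_{ij}$ be the number of arrows $i\to j$ of degree $0$, let $R_{ij}$ be the number of arrows $j\to i$ of degree $1$, and put
\[
E=E(D)=I-A+R.
\]

Replace each node of $D$ by a small square with its corners on the four half-edges. This gives a trivalent plane graph $G(D)$ whose bounded faces are the vertices of $Q(D)$. Thicken $G(D)$ and give each band a half twist. The result is an orientable surface $F(D)$, on which the boundary of each bounded face $i$ becomes a simple closed curve $V_i$. We draw these curves so that the two running along a band cross once in it, and there are no other crossings. So the crossings correspond to the arrows of $Q(D)$. (If $D$ is an embedded circle, then $F(D)$ is an annulus and the only curve is its core.)

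\begin{thm}[A'Campo, Gusein-Zade]\label{thm:AGZ}\
\begin{enumerate}
\item $F(D)$ is the Milnor fibre of $f$. The curves $V_i$, in the order $\ominus,\bullet,\oplus$, form a distinguished basis of vanishing cycles.
\item With suitable orientations, the matrix of the Seifert form in this basis is $E$, up to the usual conventions of sign and transposition.
\item The monodromy has trace $1$ on the first homology of the Milnor fibre, that is, $\tr(E^{-1}E^T)=1$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite{AC2,AC3,GZ} and \cite[Section 4.1]{AGV}; see also \cite{FPST}. Part (3) is the main result of \cite{AC1}.

\subsection{Fukaya--Seidel categories}\label{subsec:FS}

A distinguished basis $V_1,\dots,V_\mu$ defines a directed $A_\infty$-category. For $i<j$ the space $\hom(V_i,V_j)$ is spanned by the points of $V_i\cap V_j$, for $i=j$ it is $\C$, and for $i>j$ it is zero. The operations count immersed polygons with signs. Each crossing has an integer degree, and its degrees as a morphism $V_i\to V_j$ and as a morphism $V_j\to V_i$ of the full Fukaya category add up to $1$. We use the following facts from \cite[Sections 13, 17 and 18]{Seidel}; see also \cite{Keating}.
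\begin{itemize}
\item Up to quasi-isomorphism and shifts of the objects, the directed category depends only on the isotopy classes of the curves. It may be computed from any transverse representatives. (These form a basis of $H_1$, so they are all exact for a suitable Liouville form.)
\item Hurwitz moves do not change its derived category. The latter is therefore an invariant $\FS(f)$ of the germ. Its Euler form is the Seifert form.
\end{itemize}
Plane curve germs of the same topological type are joined by a $\mu$-constant deformation. Along it, the Milnor fibre and its set of distinguished bases do not change \cite{AGV,Wall}. Hence
\begin{equation}\label{eq:FS}
\text{$\FS(f)$ depends only on the complex topological type of $f$.}
\end{equation}

\section{Definition of $\qwd$}\label{sec:def}

\begin{defi}
Take an edge of $D$ that separates two bounded regions, and one of its two ends. The edge and the two corners adjacent to it at that end give a $3$-cycle of $Q(D)$, which we call a \emph{face}. The potential $W(D)$ is the sum of all faces.
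\end{defi}

Thus $(Q(D),W(D),d_D)$ is a graded QP. Let $K(D)$ be the $2$-complex obtained from $Q(D)$ by filling in the faces.

\begin{lemma}\label{lemma:canvas}
We have $H^1(K(D);\Z)=0$. Moreover, any linear combination of the faces with all coefficients non-zero is turned into $W(D)$ by rescaling the arrows.
\end{lemma}

\begin{proof}
The complex $K(D)$ is the part of the dual complex of $G(D)$ spanned by the bounded faces. Every other face of $G(D)$ reaches the boundary of the disk, so the complement of $K(D)$ in the plane is connected. Alexander duality gives the first claim. The second says that $H^2(K(D);\C^\times)=0$, which holds for any finite complex in the plane.
\end{proof}

The next identity counts all $3$-cycles of $Q(D)$, up to rotation, whether they are faces or not.

\begin{lemma}\label{lemma:count}
Let $b_{ij}$ be the number of arrows $i\to j$ of $Q(D)$, and let $N_3$ be the number of its $3$-cycles. Then $\sum_{i,j}b_{ij}^2-N_3=\mu-1$.
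\end{lemma}

\begin{proof}
Since $A^3=AR=RA=R^2=0$, we have $E^{-1}=I+A+A^2-R$. The matrices $I$, $A$ and $R$ are supported in different blocks, and $A^2$ is supported in the block of $R$. Therefore
\[
\tr(E^{-1}E^T)=\sum_{i,j}(E^{-1})_{ij}E_{ij}
=\mu-\sum_{i,j}A_{ij}^2-\sum_{i,j}R_{ij}^2+\sum_{i,j}(A^2)_{ij}R_{ij}.
\]
The last sum is $N_3$. Now apply Theorem \ref{thm:AGZ}(3).
\end{proof}

\begin{ex}
The Chebyshev morsification of $x^4-y^3$ has three nodes and three bounded regions. Its quiver is a $2\times3$ grid with a diagonal in each square. There are $9$ arrows and $4$ three-cycles, and $9-4=6-1$.
\end{ex}

\section{Mutating the Seifert form: The problem}\label{sec:problem}

As an abstract quiver, $Q(D)$ records only the intersection form $E-E^T$. To recover $E$ one needs the grading. Put $\Lambda=\Z[t^{\pm1}]$. Write $\bar u(t)=u(t^{-1})$ for $u\in\Lambda$, and $X^*=\bar X^T$ for matrices. For a quiver $Q$ with a grading $d$, set
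\[
N_{ij}=\sum_{a:i\to j}t^{d(a)},\qquad M(Q,d)=(1-t)I-N+tN^*.
\]
For the standard grading we have $N=A+tR^T$, so that
\begin{equation}\label{eq:M}
M(Q(D),d_D)=E-tE^T.
\end{equation}

There are two obstacles to following this matrix along a sequence of mutations. First, a $2$-cycle whose arrows have degrees $e$ and $e'$ contributes $t^{1-e'}-t^e$ to an entry of $M$. So it can be deleted harmlessly only if $e+e'=1$. For instance, mutating an oriented triangle of total degree $0$ creates a $2$-cycle that cannot be deleted. Second, if a sequence of mutations leads from $Q(D)$ to $Q(D')$, the grading that arrives on $Q(D')$ might differ from the standard one.

Both obstacles disappear once the grading is carried by a rigid potential.

\section{Gradings: Mutation dynamics and uniqueness}\label{sec:gradings}

Call two square matrices over $\Lambda$ \emph{congruent} if $M'=PMP^*$ for some $P$ invertible over $\Lambda$. Equivalent gradings give congruent matrices, with $P$ diagonal. The next lemma expresses in matrices the invariance of the graded Euler pairing (cf. \cite{Casals}).

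\begin{lemma}\label{lemma:congruence}
Let $(Q,S,d)$ be a graded QP with $Q$ $2$-acyclic, and let $(Q',S',d')$ be its mutation at $k$. Then $M(Q',d')$ is congruent to $M(Q,d)$.
\end{lemma}

\begin{proof}
The reduction deletes $2$-cycles of degree $1$, which do not contribute to $M$. So it suffices to treat the premutation. For $i,j\neq k$ put $u_i=N_{ik}$ and $v_j=N_{kj}$. Then
\[
M_{ik}=-u_i+t\bar v_i,\qquad M_{kj}=-v_j+t\bar u_j,\qquad M_{kk}=1-t.
\]
By \eqref{eq:graded-mutation}, the new matrix has $M'_{kk}=1-t$ and
\[
M'_{ik}=u_i-\bar v_i,\qquad M'_{kj}=t(v_j-\bar u_j),\qquad M'_{ij}=M_{ij}-u_iv_j+t\bar v_i\bar u_j.
\]
Let $P$ agree with the identity outside column $k$, with $P_{kk}=-t$ and $P_{ik}=u_i$. Multiplying out gives $M'=PMP^*$.
\end{proof}

Let $\mathcal G$ be the product of the general linear groups of the arrow spaces $\C^{b_{ij}}$ of $Q(D)$, and let $\mathfrak g$ be its Lie algebra. It acts on the space $\mathcal C$ spanned by the $3$-cycles up to rotation. For a potential $S$ on $Q(D)$, let $S_3\in\mathcal C$ be its cubic part.

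\begin{lemma}\label{lemma:unique-grading}
Let $S$ be a rigid potential on $Q(D)$.
\begin{enumerate}
\item The map $\mathfrak g\to\mathcal C$, $\xi\mapsto\xi(S_3)$, is surjective.
\item If $(Q(D),S,d)$ is a graded QP, then $d$ is equivalent to $d_D$, and $S=S_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rigidity, any $3$-cycle $z$ is cyclically equivalent to a sum $\sum_au_a\partial_aS$, where $u_a$ is a possibly infinite combination of paths parallel to $a$. Let $\xi(a)$ be the part of $u_a$ of length $1$. Comparing terms of length $3$ gives $z=\sum_a\xi(a)\partial_aS_3=\xi(S_3)$ in $\mathcal C$. This proves (1).

By (1) and Lemma \ref{lemma:count}, the kernel of the map has dimension
\[
\dim\mathfrak g-\dim\mathcal C=\sum_{i,j}b_{ij}^2-N_3=\mu-1.
\]
For $h:Q(D)_0\to\C$, the element of $\mathfrak g$ that multiplies each arrow $i\to j$ by $h(j)-h(i)$ lies in the kernel. Since $Q(D)$ is connected, these elements form a space of dimension $\mu-1$, so they fill the kernel.

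Every cycle in $S_3$ has degree $1$ for both $d$ and $d_D$. Hence $a\mapsto(d(a)-d_D(a))a$ lies in the kernel, and it comes from some $h$. By connectedness we may take $h$ to have integer values. So $d$ is equivalent to $d_D$. Finally, the cycles of standard degree $1$ are exactly those of length $3$.
\end{proof}

\section{$\qwd$ is rigid: Statement and proof}\label{sec:rigid}

\subsection{Statement}

Let $\Gamma(D)$ be the non-completed Ginzburg dg algebra of $\qwd$. Its cluster category is the quotient of $\per\Gamma(D)$ by the dg modules of finite-dimensional total cohomology \cite{Amiot}.

\begin{thm}[Rigidity Theorem]\label{thm:rigid}
For the divide $D$ of any real morsification, $\qwd$ is rigid and Jacobi-finite. Up to equivalence, its cluster category depends only on the complex topological type of the singularity.
\end{thm}

The theorem follows from two propositions, which we prove in the next two subsections.

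\begin{prop}\label{prop:transport}
If the singularities of $D$ and $D'$ have the same complex topological type, then $\Gamma(D)$ and $\Gamma(D')$ are derived Morita equivalent.
\end{prop}

\begin{prop}\label{prop:model}
Every topological type has a real morsification whose divide $D_0$ is such that $(Q(D_0),W(D_0))$ is rigid and Jacobi-finite.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Put $J(D)=H^0\Gamma(D)$. Since $W(D)$ is cubic, $J(D)$ is graded by path length, and the Jacobian algebra is the product of its graded pieces. So $\qwd$ is Jacobi-finite if and only if $\dim J(D)<\infty$. It is rigid if and only if $J(D)/[J(D),J(D)]$ is spanned by the $\mu$ vertices, that is, has dimension $\mu$. As $\Gamma(D)$ is concentrated in non-positive degrees, this quotient is the Hochschild homology $HH_0(\Gamma(D))$.

Choose $D_0$ as in Proposition \ref{prop:model}, with the same topological type as $D$. Hochschild homology is invariant under derived Morita equivalence, so Proposition \ref{prop:transport} gives
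\[
\dim HH_0(\Gamma(D))=\dim HH_0(\Gamma(D_0))=\mu.
\]
Hence $\qwd$ is rigid. Since $J(D_0)$ is finite-dimensional, $\per\Gamma(D_0)$ is Hom-finite \cite[Section 2]{Amiot}. The algebra $J(D)$ is the endomorphism algebra of an object of this category, so it is finite-dimensional too. Finally, a derived Morita equivalence induces an equivalence of cluster categories.
\end{proof}

\subsection{Changing the morsification}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
We compute the directed category $\mathcal A(D)$ of the curves $V_i$ on $F(D)$. Write $p_a$ for the crossing that corresponds to an arrow $a$, viewed as a morphism of $\mathcal A(D)$, and $|p_a|$ for its degree.

\emph{Polygons.} The components of $F(D)\setminus\bigcup V_i$ that do not reach $\partial F(D)$ are triangles. There is one at each vertex of $G(D)$ surrounded by three bounded faces, so they correspond to the faces of $W(D)$. At every crossing, two opposite quadrants lie along the sides of a band, and these belong to components that reach $\partial F(D)$. An immersed polygon cannot cover such a component. So it has a corner at every crossing it meets, and it must be one of the triangles. In particular there are no bigons.

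\emph{Degrees.} Consider a face $abc$, with $a:\ominus\to\bullet$, $b:\bullet\to\oplus$ and $c:\oplus\to\ominus$. Depending on the cyclic order of its sides, its triangle contributes either to the product of $p_a$ and $p_b$, or to the product in the opposite order in the full Fukaya category. Accordingly,
\[
|p_c|=|p_a|+|p_b|\qquad\text{or}\qquad 1-|p_c|=(1-|p_a|)+(1-|p_b|).
\]
Shift the objects so that the Euler matrix of $\mathcal A(D)$ is $E=I-A+R$. The number of crossings of two curves is the absolute value of the corresponding entry of $E$. So $|p_a|$ and $|p_b|$ are odd, and $|p_c|$ is even. This excludes the second alternative.

It follows that the function equal to $|p_a|-1$ on the arrows $a$ with $d_D(a)=0$, and to $2-|p_c|$ on the arrows $c$ with $d_D(c)=1$, is a $1$-cocycle on $K(D)$. By Lemma \ref{lemma:canvas} it is a coboundary. After shifting the objects again, we may assume that $|p_a|=1$ and $|p_c|=2$ for all such arrows.

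Thus $\mathcal A(D)$ is a graded category. Apart from identities, its only products are those of $p_a$ and $p_b$, which equal $\sum\pm p_c$ with one term for each face $abc$. By Lemma \ref{lemma:canvas} we may rescale the generators so that all signs are $+$.

\emph{Completion.} Let $B(D)$ be the dg path algebra with the following generators. It has the arrows $a$ with $d_D(a)=0$, placed in degree $0$. For each arrow $c:j\to i$ with $d_D(c)=1$ it has an arrow $r_c:i\to j$ of degree $-1$, whose differential is $\partial_cW(D)$. This is the cobar construction of $\mathcal A(D)$, so $\mathcal A(D)$ is the Ext-algebra of the simple $B(D)$-modules. The quiver of $B(D)$ is acyclic, hence the simple modules generate $\per B(D)$. We obtain an equivalence $\per B(D)\simeq\FS(f)$ at the dg level.

By \eqref{eq:FS}, the dg algebras $B(D)$ and $B(D')$ are derived Morita equivalent. The $3$-Calabi--Yau completion of $B(D)$ is the Ginzburg dg algebra of the potential $\sum_cc\,\partial_cW(D)=W(D)$ on $Q(D)$ \cite[Section 6]{Keller}. Calabi--Yau completions preserve derived Morita equivalence \cite[Proposition 4.2]{Keller}, and the proposition follows.
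\end{proof}

\subsection{A convenient morsification}

A divide is \emph{scannable} if it consists of $n$ strands crossing a vertical strip, each the graph of a function of $x$, with some disjoint pairs of adjacent strands joined by U-turns at the left and right sides of the strip. The next lemma is Gusein-Zade's construction \cite{GZ} (see also \cite{CP}). We recall the argument because we need the shape of the divide.

\begin{lemma}\label{lemma:scannable}
Every topological type has a real morsification with scannable divide.
\end{lemma}

\begin{proof}
The type is represented by a curve whose branches have real polynomial parametrizations $x=\tau^{n_i}$, $y=\sum_{m\geq n_i}a_{i,m}\tau^m$, for $i=1,\dots,r$. Put $n=\sum n_i$. Let $y_1(x),\dots,y_n(x)$ be the Puiseux roots, and let $e_{\alpha\beta}$ be the order of $y_\alpha-y_\beta$. Then $\sum_{\alpha\neq\beta}e_{\alpha\beta}=\mu+n-1$, and $\mu=2\delta-r+1$, where $\delta$ is the delta invariant \cite{Wall}.

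For small $\lambda>0$, replace $\tau^m$ on the $i$-th branch by the monic Chebyshev polynomial whose value at $\tau=2\lambda^{1/n_i}\cos\theta$ is $2\lambda^{m/n_i}\cos m\theta$. The function $x$ now has $n-r$ critical points in total, all on the lines $x=\pm2\lambda$. Over $x=2\lambda\cos\psi$ the deformed curve has the $n$ real sheets $Y_\alpha(\psi)=2\operatorname{Re}y_\alpha(\lambda e^{\sqrt{-1}\psi})$.

As $\lambda\to0$, the function $\lambda^{-e_{\alpha\beta}}(Y_\alpha-Y_\beta)$ converges, with its derivative, to a non-zero sinusoid of frequency $e_{\alpha\beta}$. The shift $\psi\mapsto\psi+2\pi$ permutes the roots. So the functions $Y_\alpha-Y_\beta$, for all ordered pairs $\alpha\neq\beta$, have altogether $2(\mu+n-1)$ zeros in $[0,2\pi)$, all simple. This remains true after a much smaller generic real perturbation of the polynomials $y(\tau)$. After it, all multiple points are nodes, and none lies on the two lines.

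Each critical point of $x$ accounts for two of the zeros, and each node in the strip for four. The number of nodes in the strip is therefore
\[
\tfrac14\bigl(2(\mu+n-1)-2(n-r)\bigr)=\delta.
\]
By Euler's formula there are at least $\delta-r+1$ bounded regions. Each contains an extremum of the deformed equation. Together with the nodes, these give $\mu$ distinct real critical points. So they are all the critical points, and they are non-degenerate. The deformation is thus a real morsification, and its divide is scannable.
\end{proof}

Let $w$ be a word in the letters $i^+,i^-$, for $1\leq i<n$. Draw each letter $i^\pm$ in the $i$-th of $n-1$ horizontal rows, in order from left to right. The letters cut the rows into \emph{bricks}. A brick is \emph{bounded} if it has a letter at both ends.

Suppose a letter $i^+$ has the brick $X$ on its left and the brick $Y$ on its right. It contributes an arrow $X\to Y$. For each brick $Z$ directly above or below it, it also contributes half-arrows $Y\to Z\to X$. A letter $i^-$ contributes the reversed arrows. Add up all contributions, cancel opposite ones, and keep only the bounded bricks. The result is a quiver $Q(w)$. The following rules are standard \cite[Section 3]{SW}.
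\begin{enumerate}
\item[(a)] Exchanging two neighbouring letters in different rows does not change $Q(w)$, provided their signs are opposite or their rows are not adjacent.
\item[(b)] The moves $i^+i^-\leftrightarrow i^-i^+$, and $i^+j^+i^+\leftrightarrow j^+i^+j^+$ for $|i-j|=1$, are mutations.
\item[(c)] Changing the sign of the first or the last letter does not change $Q(w)$.
\end{enumerate}
The induction in the next proof is the one used for plabic fences in \cite{GL}; compare \cite{CG} and \cite[Lemma 4.7]{Casals}.

\begin{lemma}\label{lemma:words}
Every $Q(w)$ underlies a graded QP that is rigid and Jacobi-finite.
\end{lemma}

\begin{proof}
We use induction on the length of $w$. By Subsection \ref{subsec:QP} we are free to apply the moves (a), (b), (c). Moving the leftmost negative letter to the front and changing its sign, repeatedly, we make all letters positive. We can also rotate a positive word: make its first letter negative, move it to the end, and make it positive again.

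Read $w$ as a word in the generators of the symmetric group. If it is not reduced, then braid moves produce two equal neighbouring letters, by Tits' theorem. If it is reduced, then by \cite[Theorem 1.1]{GP} braid moves and rotations lead either to a non-reduced word or to an element of minimal length in its conjugacy class. The reduced words of such an element have pairwise distinct letters, and their quivers are empty.

So we may assume, after a rotation, that $w$ ends in $i^+i^+$. The brick between these two letters is incident to at most one arrow. Deleting it gives $Q(w')$, where $w'$ is $w$ without its last letter. Take the potential provided for $Q(w')$ by induction, and give the extra arrow any degree. The extra arrow lies on no cycle, so the resulting QP is still graded, rigid and Jacobi-finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $D_0$ be given by Lemma \ref{lemma:scannable}. Call the gap between the $i$-th and $(i+1)$-st strands the $i$-th row. All regions in a row have the same sign. Read $D_0$ from left to right. For a U-turn in row $i$ write $i^+$. For a node in row $i$ write $i^-i^+$ if the row is positive, and $i^+i^-$ if it is negative.

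The bounded bricks of the resulting word $w$ are the nodes and bounded regions of $D_0$. The letters of a U-turn contribute nothing between bounded bricks. The two letters of a node contribute the arrows at its corners. They also contribute half of the arrow $\oplus\to\ominus$ for each edge that ends at the node and separates two bounded regions. Hence $Q(D_0)=Q(w)$.

By Lemma \ref{lemma:words}, there is a graded QP $(Q(D_0),S,d)$ that is rigid and Jacobi-finite. By Lemma \ref{lemma:unique-grading}, the potential $S$ is cubic.

Two bounded regions of $D_0$ share at most one edge, namely the interval over which they overlap in adjacent rows. A bounded region has at most one corner at a given node. So $Q(D_0)$ has no multiple arrows. Suppose a node is a corner of two bounded regions of opposite signs. Then it is an end of one of them and lies directly above or below the other, so it is an end of their common edge. Hence every $3$-cycle of $Q(D_0)$ is a face.

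Since $S$ is non-degenerate, it is a combination of the faces with all coefficients non-zero. By Lemma \ref{lemma:canvas}, it is right-equivalent to $W(D_0)$.
\end{proof}

\section{The mutation class determines the Seifert form}\label{sec:seifert}

\begin{thm}\label{thm:seifert}
If the quivers of two real morsifications are mutation equivalent, then their singularities have isomorphic integral Seifert forms.
\end{thm}

\begin{proof}
Let $D$ and $D'$ be the divides, and put $E=E(D)$ and $E'=E(D')$. Choose a sequence of mutations from $Q(D)$ to $Q(D')$, and apply it to $(Q(D),W(D),d_D)$. By Theorem \ref{thm:rigid} this QP is rigid, hence non-degenerate. So we arrive at a rigid graded QP $(Q(D'),S,d)$. By Lemma \ref{lemma:unique-grading}, the grading $d$ is equivalent to $d_{D'}$. Lemma \ref{lemma:congruence} and \eqref{eq:M} now show that
\[
M=E-tE^T\qquad\text{and}\qquad M'=E'-tE'^T
\]
are congruent, say $M'=PMP^*$.

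We recover $E$ from $M$ by the trace argument of Trotter \cite{Trotter}. Let $H=\Lambda^\mu/M\Lambda^\mu$. As $E$ is invertible over $\Z$, the constant vectors map isomorphically onto $H$. For $g\in\mathbb Q(t)$, let $\chi(g)$ be the constant term of its Laurent expansion at $0$ minus the constant term of its expansion at $\infty$. Then $\chi$ is additive and vanishes on $\Lambda$. Since $M^*=-t^{-1}M$, the formula
\[
\langle x,y\rangle=\chi(x^*M^{-1}y)
\]
defines a $\Z$-bilinear form on $H$. The matrix $M^{-1}$ equals $E^{-1}$ at $t=0$ and vanishes at $t=\infty$. So on constant vectors the form is $x^TE^{-1}y$.

Define $H'$ and its form from $M'$ in the same way. Multiplication by $P$ is an isomorphism $H\to H'$, and it preserves the forms because $P^*M'^{-1}P=M^{-1}$. Hence $E^{-1}$ and $E'^{-1}$ are congruent over $\Z$, and so are $E$ and $E'$.
\end{proof}

\begin{coro}\label{coro:main}
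Suppose that two real morsifications have mutation equivalent quivers. Then their singularities have the same integral monodromy, the same number of branches and, for some matching of the branches, the same intersection multiplicities. They have the same complex topological type provided one of them
\begin{itemize}
\item is irreducible, or
\item has only smooth branches.
\end{itemize}
\end{coro}

\begin{proof}
The monodromy is $E^{-1}E^T$, and the number of branches is one more than the corank of $E-E^T$. The Seifert form determines the intersection multiplicities by a theorem of Kaenders \cite{Kaenders}.

If one singularity is irreducible, then so is the other. The topological type of a branch is determined by its Alexander polynomial $\det(E-tE^T)$, by the theorem of Burau and Zariski \cite{Wall}.

The two singularities have the same $\mu$ and the same number of branches, hence the same $\delta$. Now $\delta$ is the sum of the delta invariants of the branches and of their pairwise intersection multiplicities. So if all branches of one singularity are smooth, the same holds for the other. The topological type of a union of smooth branches is determined by their intersection multiplicities.
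\end{proof}

\section{Irrelevance of higher-order terms}\label{sec:tails}

We end by showing that the cluster category in Theorem \ref{thm:rigid} is that of a general potential on $Q(D)$. The uniqueness of rigid potentials has recently been proved for all quivers by Hua--Zhou \cite{HZ}. In our case the limit argument of \cite{LF} gives it directly.

\begin{prop}\label{prop:tails}
The $\mathcal G$-orbit of $W(D)$ is dense and open in $\mathcal C$. Every potential on $Q(D)$ whose cubic part lies in this orbit is right-equivalent to $W(D)$. If $Q(D)$ has no multiple arrows, this applies to every non-degenerate potential.
\end{prop}

\begin{proof}
The first claim follows from Theorem \ref{thm:rigid} and Lemma \ref{lemma:unique-grading}(1). For the second, we may assume that the potential is $W(D)+L$, where all cycles in $L$ have length at least $\ell$, and $\ell>3$.

Since $W(D)$ is rigid and cubic, the part of $L$ of length $\ell$ is cyclically equivalent to $\sum_au_a\partial_aW(D)$, where $u_a$ is a combination of paths of length $\ell-2$ parallel to $a$. The substitution $a\mapsto a-u_a$ is a unitriangular automorphism of depth at least $\ell-3$. It takes $W(D)+L$ to a potential cyclically equivalent to $W(D)+L'$, where all cycles in $L'$ have length at least $2\ell-3$, or come from terms of $L$ of length greater than $\ell$. In either case their length exceeds $\ell$.

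Repeating this step, we obtain automorphisms whose depths tend to infinity and remainders that tend to zero. By \cite[Lemma 2.4]{LF}, the compositions converge to a right-equivalence onto $W(D)$.

If $Q(D)$ has no multiple arrows, then $\mathcal G$ is a torus acting diagonally on $\mathcal C$. Its open orbit consists of the elements with all coefficients non-zero. The cubic part of a non-degenerate potential is such an element.
\end{proof}

\begin{remark}
Theorem \ref{thm:rigid} and Proposition \ref{prop:tails} show that the quivers of two morsifications of the same singularity come from cluster-tilting objects of one and the same cluster category. The ``if'' direction of the conjecture of \cite{FPST} would follow if these objects could be chosen to be related by mutations. We do not know whether this is always possible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC1} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973), 113--118.

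\bibitem{AC2} N. A'Campo, \emph{Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de courbes planes I}, Math. Ann. 213 (1975), 1--32.

\bibitem{AC3} N. A'Campo, \emph{Real deformations and complex topology of plane curve singularities}, Ann. Fac. Sci. Toulouse Math. 8 (1999), 5--23.

\bibitem{Amiot} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009), 2525--2590.

\bibitem{AO} C. Amiot, S. Oppermann, \emph{Cluster equivalence and graded derived equivalence}, Doc. Math. 19 (2014), 1155--1206.

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{Casals} R. Casals, \emph{Monodromy of plane curve singularities and quiver mutation}, arXiv:2608.12484.

\bibitem{CG} R. Casals, H. Gao, \emph{A Lagrangian filling for every cluster seed}, Invent. Math. 237 (2024).

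\bibitem{CP} O. Couture, B. Perron, \emph{Representative braids for links associated to plane immersed curves}, J. Knot Theory Ramifications 9 (2000), 1--30.

\bibitem{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008), 59--119.

\bibitem{DM} P. Du Bois, F. Michel, \emph{The integral Seifert form does not determine the topology of plane curve germs}, J. Algebraic Geom. 3 (1994), 1--38.

\bibitem{FPST} S. Fomin, P. Pylyavskyy, E. Shustin, D. Thurston, \emph{Morsifications and mutations}, J. London Math. Soc. 105 (2022), 2478--2554.

\bibitem{GL} P. Galashin, T. Lam, \emph{Plabic links, quivers, and skein relations}, Algebr. Comb. 7 (2024).

\bibitem{GP} M. Geck, G. Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. 102 (1993), 79--94.

\bibitem{GLS} C. Geiss, D. Labardini-Fragoso, J. Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. 290 (2016), 364--452.

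\bibitem{GZ} S. M. Gusein-Zade, \emph{Dynkin diagrams for singularities of functions of two variables}, Funct. Anal. Appl. 8 (1974), 295--300.

\bibitem{HZ} Z. Hua, G. Zhou, \emph{Finite determinacy and rigidity of quiver potentials}, arXiv:2610.35466.

\bibitem{Kaenders} R. Kaenders, \emph{The Seifert form of a plane curve singularity determines its intersection multiplicities}, Indag. Math. 7 (1996), 185--197.

\bibitem{Keating} A. Keating, \emph{Lagrangian tori in four-dimensional Milnor fibres}, Geom. Funct. Anal. 25 (2015), 1822--1901.

\bibitem{Keller} B. Keller, \emph{Deformed Calabi--Yau completions}, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011), 125--180.

\bibitem{LF} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, Part IV: Removing boundary assumptions}, Selecta Math. 22 (2016), 145--189; arXiv:1206.1798.

\bibitem{Seidel} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

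\bibitem{SW} L. Shen, D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021), e66.

\bibitem{Trotter} H. F. Trotter, \emph{On $S$-equivalence of Seifert matrices}, Invent. Math. 20 (1973), 173--207.

\bibitem{Wall} C. T. C. Wall, \emph{Singular points of plane curves}, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
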